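\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xx}{\underline{x}}
\newcommand{\GG}{\overline{G_0(R)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary of the Cohen-Macaulay cone]
{A length estimate and the boundary of the Cohen-Macaulay cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

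\begin{abstract}
Let $R$ be a Noetherian local domain. When $R$ is Cohen-Macaulay and has a
regular alteration, Dao and Kurano proved that the origin is the only point of
rank zero in the closure of the Cohen-Macaulay cone of $R$. We give a short
direct proof, in which a maximal Cohen-Macaulay module is reduced modulo a
system of parameters chosen independently of the module. The proof does not
require $R$ to be Cohen-Macaulay. Finally, we read off from the same estimate
that maximal Cohen-Macaulay modules of a given rank fall into finitely many
numerical classes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R$ be a Noetherian local domain. A bounded complex $\FF$ of finite free
modules with homology of finite length assigns to each finitely generated module
$M$ an integer $\chi_\FF([M])$, the Euler characteristic of $\FF\otimes_RM$.
Identifying the elements of the Grothendieck group that no $\chi_\FF$ can tell
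apart, one obtains Kurano's group $\GG$ of numerical classes \cite{K}. Chan and
Kurano \cite{CK} introduced the \emph{Cohen-Macaulay cone}
\[
C_{CM}(R)=\sum_{M:\ \mathrm{MCM}}\RR_{\ge0}[M]\subset\GG_\RR ,
\]
which is spanned by the maximal Cohen-Macaulay (MCM) modules.

The rank of an arbitrary module gives no control on its numerical class. For
example, over $R=k[[x,y,u,v]]/(xy-uv)$ there is a complex with
$\chi_\FF([R/(x,u)])=-1$ by \cite{DHM}, so $\chi_\FF$ is unbounded on the rank
one modules $R\oplus(R/(x,u))^n$. Dao and Kurano discovered that MCM modules
behave differently. Their main theorem \cite[Theorem~3.1]{DK} says that, for a
Cohen-Macaulay local domain satisfying Assumption~\ref{assume} below, the
closure of $C_{CM}(R)$ contains no non-zero class of rank zero.

The proof in \cite{DK} is by contradiction. A class $\alpha$ violating the
theorem is approximated by normalized classes of MCM modules, and their syzygies
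are shown to approximate $-\alpha$. Two facts from \cite[Lemma~2.5]{CK} then
finish the argument: the closure of $C_{CM}(R)$ lies in the nef cone, and the
nef cone contains no line. The first comes from depth sensitivity of complexes
of length $\dim R$. The second rests on \cite[Proposition~2]{RS}, by which such
complexes generate the Grothendieck group of all the complexes $\FF$ when $R$ is
Cohen-Macaulay. We are not aware of a later proof. Takahashi \cite{T2} studied
analogous cones in a different quotient of the Grothendieck group, where he
showed that several boundary and finiteness properties are equivalent.

In this paper we obtain the theorem (Theorem~\ref{main}) from one observation.
Choose a system of parameters $\xx$ that acts null-homotopically on $\FF$. Then,
for every MCM module $M$, the homology of $\FF\otimes_RM$ embeds in that of
$\FF\otimes_RM/(\xx)M$. Counting lengths gives
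\[
|\chi_\FF([M])|\le c_\FF\cdot\rank M
\]
with $c_\FF$ independent of $M$. This inequality passes to the closure of the
cone, where it says that a class of rank zero is killed by every $\chi_\FF$.
Since complexes of any length are treated directly, we need neither the nef cone
nor the generation theorem of \cite{RS}. Syzygies and approximating sequences
also disappear, and so does the hypothesis that $R$ is Cohen-Macaulay.

The tool itself is an old one. Passing to parameters that act as zero up to
homotopy is a standard device; see \cite{T1} for related splitting arguments
with Koszul complexes. Estimates of a similar kind also occur in the theory of
lim Cohen-Macaulay and lim Ulrich sequences. Bhatt, Hochster and Ma
\cite[Theorem~10.5]{BHM} bound lengths of homology in terms of local cohomology,
and Iyengar, Ma and Walker \cite[Section~5]{IMW} extract convergent subsequences
of normalized numerical classes. Our contribution is to show that the elementary
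estimate above suffices for the theorem of Dao and Kurano.

Section~\ref{prelim} fixes the notation, and Section~\ref{boundary} contains the
proof. In Section~\ref{finite} we recover, again for rings that need not be
Cohen-Macaulay, the compactness and finiteness results
\cite[Lemma~3.2, Theorem~3.3]{DK}, on which the applications to Cohen-Macaulay
ideals in \cite{DK} are based.

\section{Notation and preliminary facts}\label{prelim}

Throughout, $(R,\mm)$ is a Noetherian local domain of dimension $d$. Modules are
finitely generated, $\ell$ denotes length, and the zero module counts as MCM.
For an abelian group $A$ we write $A_\RR=A\otimes_\ZZ\RR$.

Let $C(R)$ be the class of bounded complexes of finite free $R$-modules with
homology of finite length. If $\FF\in C(R)$ and $\pp\ne\mm$ is a prime ideal,
then $\FF_\pp$ is a bounded exact complex of free modules, hence contractible.
So $\FF\otimes_RM$ has homology of finite length for every module $M$, and
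\[
\chi_\FF([M])=\sum_i(-1)^i\ell(H_i(\FF\otimes_RM))
\]
defines a homomorphism from the Grothendieck group $G_0(R)$ of finitely
generated modules to $\ZZ$. As in \cite{K}, put
\[
\GG=G_0(R)\Big/\bigcap_{\FF\in C(R)}\ker\chi_\FF .
\]

Each $\chi_\FF$ induces a linear form on $\GG_\RR$, denoted by the same symbol.
These forms have no common zero other than the origin: for $\alpha\in\GG_\RR$,
\begin{equation}\label{separate}
\chi_\FF(\alpha)=0\ \text{ for all }\FF\in C(R)
\quad\Longrightarrow\quad\alpha=0 .
\end{equation}
Indeed, write $\alpha=\sum_kt_k\alpha_k$ with $\alpha_k\in\GG$ and with real
numbers $t_k$ linearly independent over $\QQ$. If $\chi_\FF(\alpha)=0$ for all
$\FF$, then all the integers $\chi_\FF(\alpha_k)$ vanish, so each $\alpha_k$ is
zero by the definition of $\GG$.

We need two textbook facts \cite[Sections~2.1 and~4.7]{BH}. Let
$\xx=x_1,\ldots,x_d$ be a system of parameters, $\KK$ its Koszul complex, and
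$e(\xx)>0$ the multiplicity of $R$ with respect to $(\xx)$. First,
$\chi_\KK([M])=e(\xx)\rank M$ for every module $M$. Thus the rank gives a linear
form $\rk=\chi_\KK/e(\xx)$ on $\GG_\RR$. Following \cite{DK}, we denote its
kernel by $\overline{F_{d-1}G_0(R)}_\RR$. Second, $\xx$ is a regular sequence on
every non-zero MCM module. Hence
\begin{equation}\label{mult}
\ell(M/(\xx)M)=\chi_\KK([M])=e(\xx)\rank M\qquad\text{if $M$ is MCM.}
\end{equation}

The rings considered in \cite{DK} satisfy the following condition.

\begin{Assumption}\label{assume}
The domain $R$ is a quotient of a regular local ring and has a regular
alteration, that is, a proper generically finite morphism from a regular scheme
onto $\spec R$.
\end{Assumption}

Under this assumption $\GG$ is a free abelian group of finite rank
\cite[Theorem~3.1, Remark~3.5]{K}, and we give $\GG_\RR$ its classical topology.
For other rings, we give $\GG_\RR$ any topology in which every $\chi_\FF$ is
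continuous (compare \cite[Section~5]{IMW}). In both cases $C_{CM}(R)^-$ stands
for the closure of $C_{CM}(R)$. The next section uses only the continuity of the
forms $\chi_\FF$, so it does not depend on the finiteness theorem of \cite{K}.

\section{On the classes of rank zero in the closed cone}\label{boundary}

For a Cohen-Macaulay ring satisfying Assumption~\ref{assume}, the following is
\cite[Theorem~3.1]{DK}.

\begin{Theorem}\label{main}
For every Noetherian local domain $R$,
\[
C_{CM}(R)^-\cap\overline{F_{d-1}G_0(R)}_\RR=\{0\}.
\]
\end{Theorem}

We begin with the length estimate.

\begin{Lemma}\label{estimate}
For each $\FF\in C(R)$ there is an integer $c_\FF\ge0$ such that
\[
\sum_i\ell(H_i(\FF\otimes_RM))\le c_\FF\cdot\rank M
\]
for all maximal Cohen-Macaulay modules $M$.
\end{Lemma}

\begin{proof}
The module $H_0(\Hom_R(\FF,\FF))$ of homotopy classes of chain maps $\FF\to\FF$
has finite length, because $\FF_\pp$ is contractible for $\pp\neq\mm$. Choose a
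system of parameters $\xx=x_1,\ldots,x_d$ that annihilates it. Then
$x_j\cdot\mathrm{id}_\FF$ is null-homotopic, so $x_j$ annihilates
$H_i(\FF\otimes_RN)$ for every module $N$.

Let $M$ be MCM, and put $M_j=M/(x_1,\ldots,x_j)M$. For $1\le j\le d$, the exact
sequence $0\to M_{j-1}\xrightarrow{x_j}M_{j-1}\to M_j\to0$ induces an exact
sequence
\[
H_i(\FF\otimes_RM_{j-1})\xrightarrow{\ x_j=0\ }H_i(\FF\otimes_RM_{j-1})
\longrightarrow H_i(\FF\otimes_RM_j),
\]
whose second map is therefore injective. Composing these injections, we embed
$H_i(\FF\otimes_RM)$ in $H_i(\FF\otimes_RM_d)$, which is a subquotient of
$F_i\otimes_RM/(\xx)M$. By (\ref{mult}),
\[
\ell(H_i(\FF\otimes_RM))\le\rank F_i\cdot e(\xx)\cdot\rank M .
\]
So we may take $c_\FF=e(\xx)\sum_i\rank F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\FF\in C(R)$. By Lemma~\ref{estimate}, the inequality
\begin{equation}\label{ineq}
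|\chi_\FF(\alpha)|\le c_\FF\cdot\rk(\alpha)
\end{equation}
holds when $\alpha$ is the class of an MCM module. It extends to $C_{CM}(R)$ by
the triangle inequality, and to $C_{CM}(R)^-$ by continuity. If
$\alpha\in C_{CM}(R)^-$ has rank zero, it follows that $\chi_\FF(\alpha)=0$ for
all $\FF$. Hence $\alpha=0$ by (\ref{separate}).
\end{proof}

\begin{Remark}
When $R$ is Cohen-Macaulay, Lemma~\ref{estimate} can also be proved without
homotopies, by tensoring $\FF$ with the syzygy sequence used in \cite{DK}. Fix
any system of parameters $\xx$ and put $e=e(\xx)$. An MCM module $M$ of rank $r$
is generated by $er$ elements, by (\ref{mult}). So there is an exact sequence
$0\to N\to R^{er}\to M\to0$ with $N$ MCM of rank $(e-1)r$, and it yields
\[
\ell(H_i(\FF\otimes_RM))\le er\cdot\ell(H_i(\FF))+\ell(H_{i-1}(\FF\otimes_RN)).
\]
Since $F_i=0$ for $i\ll0$, induction on $i$, for all MCM modules at once, gives
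\[
\ell(H_i(\FF\otimes_RM))\le
\Big(e\sum_{j\ge0}(e-1)^j\,\ell(H_{i-j}(\FF))\Big)\cdot\rank M .
\]
\end{Remark}

\section{On finiteness of numerical classes}\label{finite}

When $\GG$ has finite rank, finitely many of the forms $\chi_\FF$ serve as
coordinates, and (\ref{ineq}) confines each slice of the cone to a cube. This
gives \cite[Lemma~3.2, Theorem~3.3]{DK} without the Cohen-Macaulay hypothesis.

\begin{Theorem}\label{finiteness}
Let $R$ be a Noetherian local domain satisfying Assumption~\ref{assume}, and let
$r$ be a positive integer.
\begin{enumerate}
\item The set $S_r=\{\alpha\in C_{CM}(R)^-\mid\rk(\alpha)=r\}$ is compact.
\item The maximal Cohen-Macaulay modules of rank $r$ represent only finitely
many elements of $\GG$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\GG\simeq\ZZ^\rho$. By (\ref{separate}) the forms $\chi_\FF$ span the
dual space of $\GG_\RR$. So there are $\FF^1,\ldots,\FF^\rho\in C(R)$ such that
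\[
\Phi=(\chi_{\FF^1},\ldots,\chi_{\FF^\rho}):\GG_\RR\longrightarrow\RR^\rho
\]
is an isomorphism. Put $c=\max_kc_{\FF^k}$. By (\ref{ineq}), $\Phi$ carries the
closed set $S_r$ into the cube $[-cr,cr]^\rho$, which proves (1). Moreover,
$\Phi$ embeds $\GG$ in $\ZZ^\rho$, and the cube contains only $(2cr+1)^\rho$
integral points. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM}
B.~Bhatt, M.~Hochster and L.~Ma,
\emph{Lim Cohen-Macaulay sequences of modules},
arXiv:2410.18372.

\bibitem{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen-Macaulay rings}, revised edition,
Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem{CK}
C.-Y.~J.~Chan and K.~Kurano,
\emph{The cone spanned by maximal Cohen-Macaulay modules and an application},
Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1211.4016.

\bibitem{DK}
H.~Dao and K.~Kurano,
\emph{Boundary and shape of Cohen-Macaulay cone},
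Math. Ann. \textbf{364} (2016); statements are numbered as in arXiv:1412.2182.

\bibitem{DHM}
S.~P.~Dutta, M.~Hochster and J.~E.~McLaughlin,
\emph{Modules of finite projective dimension with negative intersection
multiplicities},
Invent. Math. \textbf{79} (1985), 253--291.

\bibitem{IMW}
S.~B.~Iyengar, L.~Ma and M.~E.~Walker,
\emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points},
Algebra Number Theory \textbf{16} (2022); arXiv:2104.10140.

\bibitem{K}
K.~Kurano,
\emph{Numerical equivalence defined on Chow groups of Noetherian local rings},
Invent. Math. \textbf{157} (2004), 575--619.

\bibitem{RS}
P.~C.~Roberts and V.~Srinivas,
\emph{Modules of finite length and finite projective dimension},
Invent. Math. \textbf{151} (2003), 1--27.

\bibitem{T1}
R.~Takahashi,
\emph{Reconstruction from Koszul homology and applications to module and derived
categories},
Pacific J. Math. \textbf{268} (2014); arXiv:1210.1982.

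\bibitem{T2}
R.~Takahashi,
\emph{Grothendieck groups, convex cones and maximal Cohen-Macaulay points},
Math. Z. \textbf{299} (2021); arXiv:2012.06798.

\end{thebibliography}

\end{document}
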